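# Sharp dimension thresholds for bootstrap confidence intervals after optimism correction

Claude

*Autonomous unpublished manuscript*

## Abstract

The nested error bootstrap (NEB) and the optimism error bootstrap (OEB) give confidence intervals for the population performance of a fitted prediction model. Their existing justification holds the number $p$ of predictors fixed. We determine how large $p$ may be for logistic regression fitted to $n$ observations. The results cover the area under the receiver operating characteristic curve (AUC), Brier score, log loss, and three calibration measures. They allow misspecified models and dependent, non-Gaussian predictors.

OEB has asymptotically nominal coverage if $p=o(n^{3/4})$, NEB if $p=o(n^{5/6})$, and their extension to $k$ levels of resampling if $p=o(n^{1-1/(2k+2)})$. These thresholds are sharp for every $k$ and all six measures in almost every Gaussian logistic model. A chained algorithm attains the threshold of NEB at twice the cost of OEB. Finally, a leave-one-out interval with a corrected variance is valid for all six measures whenever $p/n$ stays below a positive constant.

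## 1 Introduction

Clinical prediction models are usually validated internally by subtracting a bootstrap estimate of optimism from their apparent performance (Efron, 1983; Harrell et al., 1996). Noma et al. (2021) attached confidence intervals (CIs) to the corrected estimate. Takano et al. (2026) showed that a CI for the performance of the final model, $\theta_{\mathrm{FM},n}$, calls for a different bootstrap root. They introduced NEB and identified OEB as its one-level approximation. With $p$ fixed, and under assumptions on several remainder terms, both intervals are valid and they agree to first order.

For fixed $p$, however, optimism itself is negligible on the $\sqrt n$ scale, so this theory cannot say how well it is removed. Park and Lee (2026) studied the opposite regime, in which $p/n$ has a positive limit. For Gaussian predictors they showed that Harrell's estimator can be inconsistent and that location-shifted intervals can have zero limiting coverage. They also constructed single-fit CIs for Brier score and log loss in correctly specified models with Gaussian and certain non-Gaussian predictors. For general predictors and misspecified models, they treated the log loss of a ridge fit when $p=o(n^{2/3})$ or the predictor vector has bounded norm. Two questions remain: where do NEB and OEB stop working, and can AUC and calibration be given valid CIs when $p$ is large?

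This paper answers both with three results. First, we obtain the limiting coverage of NEB, OEB, and their deeper analogs whenever $p\le n^{1-\epsilon}$. Each level of resampling removes one power of $p/n$ from the bias. Second, we show that the resulting thresholds cannot be improved. Third, we give a CI that remains valid when $p$ is a small multiple of $n$, for all six measures and without a model for the predictors or the outcome.

Several of the ideas have precedents. Iterated bootstrap bias correction is classical (Hall and Martin, 1988). Jiao and Han (2020) and Koltchinskii and Zhilova (2021) studied its higher-order behavior, the latter obtaining thresholds that link dimension to smoothness in normal models. Schäfer (2024) analyzed it through partitions, and Chang and Hall (2015) showed that one inner resample suffices for bias correction. For functionals of Z-estimators, Lin et al. (2024) reached dimension $n^{2/3}$ with the jackknife. Our sharpness proof uses the leave-one-out method of El Karoui et al. (2013) and Sur and Candès (2019); versions with bootstrap weights appear in Clarté et al. (2024) and Park and Lee (2026). Our third result goes beyond the stable regime of the cross-validation limit theorems of Bayle et al. (2020) and Austern and Zhou (2020). Its proof applies Stein's method in the spirit of Chatterjee (2008) and Bellec and Zhang (2021).

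## 2 Methods

### 2.1 Performance measures, estimand, and conditions

Let $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, be independent with law $P_0$ and empirical distribution $P_n$. Here $Y\in\{0,1\}$, and $X\in\mathbb R^p$ includes the constant 1. Both $p$ and $P_0$ may change with $n$. Put
$$\kappa=p/n,\qquad \mu(\eta)=(1+e^{-\eta})^{-1},\qquad r(y,\eta)=y-\mu(\eta),\qquad v=\mu(1-\mu).$$
The logistic coefficient $\beta(P)$ solves $P[x\,r(y,x^{\mathsf T}\beta)]=0$. Write $\beta_0=\beta(P_0)$ and $\eta_0=X^{\mathsf T}\beta_0$.

Each measure is a function $\mathcal M(\nu)$ of the joint law $\nu$ of outcome and score, with influence function $\phi_\nu(y,\eta)$.

- Brier score and log loss are the means of $r^2$ and $\log(1+e^\eta)-y\eta$. We take these functions as $\phi_\nu$.
- The calibration intercept and slope solve $\nu[(1,\eta)^{\mathsf T}r(y,\vartheta_1+\vartheta_2\eta)]=0$. Calibration-in-the-large (CITL) solves the first equation with $\vartheta_2=1$. The influence function is the relevant component of $J^{-1}$ times the estimating function, where $-J$ is the Jacobian.
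- With $\pi_\nu=\nu(Y=1)$, the AUC is
$$\frac12+\frac{(\nu\otimes\nu)[y(1-y')\operatorname{sgn}(\eta-\eta')]}{2\pi_\nu(1-\pi_\nu)}.\tag{1}$$
For continuous class-conditional distribution functions $F_0,F_1$, its influence function is $y\{F_0(\eta)-\mathcal M\}/\pi_\nu+(1-y)\{1-F_1(\eta)-\mathcal M\}/(1-\pi_\nu)$.

Let $\Psi(P,Q)$ be $\mathcal M$ evaluated at the law of $(Y,X^{\mathsf T}\beta(P))$ under $Q$. The estimand is $\theta_{\mathrm{FM},n}=\Psi(P_n,P_0)$, and the apparent performance is $A_n=\Psi(P_n,P_n)$. Let $\phi$ be the influence function at the law of $(Y,\eta_0)$, and let $\sigma^2$ be its variance.

The constants in the following conditions do not depend on $n$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

**C1.** $P_0XX^{\mathsf T}$ is nonsingular, and $\|w^{\mathsf T}X\|_q\le C_q\|w^{\mathsf T}X\|_2$ for all $w$ and $q$. The coefficient $\beta_0$ exists, and $\|\eta_0\|_2\le C_0$.

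**C2.** $\sigma^2\ge1/C_0$.

**C3** (calibration slope and intercept only)**.** $\operatorname{Var}(\eta_0)\ge1/C_0$.

**C4** (AUC only)**.** There is a vector $u$ with $u^{\mathsf T}\beta_0=1$, and there are functions $S_l(Z)$ with $\|S_l\|_q\le C_{l,q}$, such that the derivative $\partial=u^{\mathsf T}\nabla_x$ satisfies $P_0(\partial^lf)=P_0(fS_l)$. This is required for every $l$ and every smooth $f$ with polynomially bounded derivatives.

The logistic model need not be correct. Condition C4 holds if one predictor has a coefficient bounded away from zero and, given the outcome and the other predictors, a smooth positive density $h$ for which each $h^{(l)}/h$ has bounded moments. The other predictors may be discrete.

### 2.2 Bootstrap confidence intervals of depth $k$

The optimism is $O(P,Q)=\Psi(P,P)-\Psi(P,Q)$. A fit can fail in a resample, so a convention is needed. We set $O=0$ if either term is undefined, and we truncate $O$ to $[-1,1]$.

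Put $Q_0=P_0$ and $Q_1=P_n$, and let $Q_{j+1}$ be the empirical distribution of $n$ draws from $Q_j$. Define
$$O_j=O(Q_j,Q_{j-1}),\qquad \omega_j=\mathbb E\,O_j,\qquad d_k=\sum_{i=0}^k(-1)^i\binom ki\omega_{i+1}.$$

Given $P$, draw $B$ independent chains of $k$ successive resamples starting from $P$. Let $\bar O^{(i)}(P)$ be the average over chains of the optimism of the $i$th resample relative to its parent. The iterated correction is
$$\widehat\Omega_k(P)=\sum_{i=1}^k(-1)^{i-1}\binom ki\bar O^{(i)}(P),\qquad\widehat\Omega_0=0.$$
Thus $\widehat\Omega_1$ is Harrell's correction. For resamples $P_n^{\star b}$ from $P_n$, write $O_b^\star=O(P_n^{\star b},P_n)$. The *nested* and *chained* replicates of depth $k$ are
$$
\begin{aligned}
D_b^{\mathrm{nest}}&=A_n-\widehat\Omega_{k-1}(P_n)-\{O_b^\star-\widehat\Omega_{k-1}(P_n^{\star b})\},\\
D_b^{\mathrm{chain}}&=A_n-\widehat\Omega_k(P_n)-\{O_b^\star-\bar O^{(1)}(P_n)\}.
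\end{aligned}\tag{2}
$$
In either case, the interval $CI_k$ runs between the empirical $\alpha/2$ and $1-\alpha/2$ quantiles of the replicates.

Depth 1 is OEB, and the nested interval of depth 2 is NEB. In the chained interval, $P_n^{\star b}$ is the first member of the $b$th chain, so only $kB$ refits are needed. The numbers of chains and of replicates may differ, and each may tend to infinity at any rate. Write $z=\Phi^{-1}(1-\alpha/2)$.

### 2.3 Expansions and coverage with a growing number of predictors

**Theorem 1.** *Assume C1–C4 and $p\le n^{1-\epsilon}$ for a fixed $\epsilon\in(0,1)$. For each of the six measures and all fixed $j,k\ge1$:*

*(a)* $\ \mathbb E\,|O_j-\omega_j-(Q_j-Q_{j-1})\phi|=O(n^{-1/2-\epsilon/4})$.

*(b) There is a uniformly bounded number $c_k=c_k(P_0)$, not otherwise depending on $n$, such that*
$$d_k=c_k\kappa^{k+1}+O(\kappa^{k+2}+n^{-3/4}).$$

*(c) For both intervals in (2), with $\lambda_n=\sqrt n\,d_k/\sigma$,*
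$$\Pr(\theta_{\mathrm{FM},n}\in CI_k)=\Phi(z-\lambda_n)-\Phi(-z-\lambda_n)+o(1).$$

*In particular, the coverage tends to $1-\alpha$ if $p=o(n^{1-1/(2k+2)})$.*

The theorem derives its remainder bounds from C1–C4, including the bound for the change in Harrell's correction across resamples. Proofs are given in Appendices A–C.

### 2.4 Sharpness of the thresholds

Consider the model
$$X=(1,U,G),\qquad(U,G)\sim N(0,I_{p-1}),\qquad\Pr(Y=1\mid X)=\mu(a_0+b_0U),\tag{3}$$
where $U$ is scalar and $(a_0,b_0)\in\mathbb R\times(0,\infty)$ is fixed. By equivariance, this covers every correctly specified model with Gaussian predictors and a nonzero signal. Conditions C1–C4 hold, with $u=(0,1/b_0,0)$.

**Theorem 2.** *For Lebesgue-almost every $(a_0,b_0)$, the following holds in model (3) for each of the six measures and every $k\ge1$. As $p\to\infty$, $c_k$ tends to a limit $c_k^\infty\ne0$. Moreover, there is $\kappa_0>0$ such that, if $p\le\kappa_0n$ and $p/n^{1-1/(2k+2)}\to x\in[0,\infty]$, then both intervals satisfy*
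$$\Pr(\theta_{\mathrm{FM},n}\in CI_k)\to\Phi(z-\lambda)-\Phi(-z-\lambda),\qquad\lambda=c_k^\infty x^{k+1}/\sigma.$$
*The limit equals $1-\alpha$ only for $x=0$, and it is zero for $x=\infty$.*

Appendix D gives the proof and a generating function for the constants.

### 2.5 Confidence intervals when $p$ is proportional to $n$

By Theorem 2, no fixed depth is enough when the number of events per variable (EPV) stays constant. We therefore use leave-one-out scores.

Let $\hat\beta^{-i}$ be the fit without $Z_i$, and put $\eta_i^-=X_i^{\mathsf T}\hat\beta^{-i}$. Let $\hat\nu$ be the empirical distribution of the pairs $(Y_i,\eta_i^-)$. Set $\hat\theta=\mathcal M(\hat\nu)$ and $\hat\phi=\phi_{\hat\nu}$. For AUC, both are computed after replacing $\operatorname{sgn}(s)$ in (1) by
$$\frac2\pi\int_0^{\Xi}\frac{\sin\xi s}{\xi}\,d\xi,\qquad\Xi=n^{1/10}.\tag{4}$$
The estimand remains the ordinary AUC.

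Let $\hat r_i$ and $\hat v_i$ be the values of $r$ and $v$ at the full fit. Define
$$K_{il}=X_i^{\mathsf T}\Big(\sum_m\hat v_mX_mX_m^{\mathsf T}\Big)^{-1}X_l,\qquad h_i=\hat v_iK_{ii},\qquad\psi_i=\frac{\hat r_i\,\hat\phi'(Y_i,\eta_i^-)}{(1-h_i)^2},$$
where a prime on a function denotes its derivative in the score. The variance estimator is
$$\hat\sigma^2=\operatorname{Var}_{\hat\nu}(\hat\phi)+\frac1n\sum_{i\ne l}K_{il}^2\psi_i\psi_l.\tag{5}$$

**Theorem 3.** *Assume C1–C4. There is $\kappa_0>0$, depending only on the constants in these conditions, such that for $p\le\kappa_0n$ and each of the six measures,*
$$\sqrt n\,(\hat\theta-\theta_{\mathrm{FM},n})/\hat\sigma\rightsquigarrow N(0,1),\qquad\hat\sigma=O_p(1).$$

Hence $\hat\theta\pm z\hat\sigma/\sqrt n$ has asymptotically nominal coverage. The second term in (5) accounts for the dependence among cross-validated errors emphasized by Bates et al. (2024). It plays the role of the rank-one correction that Park and Lee (2026) found for Gaussian predictors. The proof is in Appendix E.

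## 3 Discussion

NEB and OEB reproduce the same sampling variation but differ in where they are centered. In the models of Theorem 2, when $n^{3/4}\ll p\ll n^{5/6}$, NEB attains the nominal level while the coverage of OEB tends to zero. Only the average of the inner corrections matters for this gain. The chained interval therefore obtains it with one inner resample per outer resample.

The constants indicate when the bias matters. For the calibration slope with a small event fraction $\pi_0$, Appendix D gives $c_k^\infty\sim k!/(\pi_0b_0^2)^{k+1}$. The leading residual bias is then about $k!/(b_0^2\,\mathrm{EPV})^{k+1}$, with $\mathrm{EPV}=n\pi_0/p$. This agrees qualitatively with the simulations of Takano et al. (2026), in which OEB undercovered most persistently when discrimination was weak.

The results have several limitations. Theorem 3 does not reach the boundary at which the maximum likelihood estimator ceases to exist, and it requires $n$ refits. For Brier score and log loss in Gaussian models, Park and Lee (2026) cover that whole region with one fit. Our AUC results exclude purely discrete designs, and Theorem 3 uses a smoothed AUC estimator. We do not treat penalized fits or depths that grow with $n$, and we report no simulations.

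## 4 Conclusion

For logistic regression, the dimension thresholds of OEB and NEB are $n^{3/4}$ and $n^{5/6}$. Deeper resampling moves the exponent arbitrarily close to 1. Leave-one-out validation with the variance (5) extends valid inference on discrimination, accuracy, and calibration to a number of predictors proportional to the sample size.

## Appendix A Graph expansions

Throughout, $p\le n$. Positive constants $C,c$ depend only on C1–C4, on $\epsilon$, and on fixed integers such as $j,k,q$.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-N})$ for every $N$. We write $\zeta\prec a$, or $\zeta=O_\prec(a)$, if $|\zeta|\le n^ca$ w.o.p. for every $c>0$. When the moments of $\zeta/a$ grow at most polynomially, this implies $\|\zeta\|_q\le an^{o(1)}$ for every $q$. Let $\mathcal S$ be the class of functions $f(y,\eta)$ whose derivatives in $\eta$ of each order are bounded by $C(1+|\eta|)^C$.

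By C1 and the Cauchy–Schwarz inequality, the event $|\eta_0|>C$ carries at most half of $P_0(w^{\mathsf T}X)^2$. Hence $H_0=P_0[v(\eta_0)XX^{\mathsf T}]$ is comparable to $P_0XX^{\mathsf T}$. By equivariance we take $H_0=I$. Then $\|\beta_0\|\le C$ and
$$2\|w\|\le\|w^{\mathsf T}X\|_2,\qquad\|w^{\mathsf T}X\|_q\le C\|w\|,\qquad\|P_0[Xh]\|\le C\|h\|_2.\tag{A.1}$$
In particular, $\|X_i\|\prec\sqrt p$, and $w^{\mathsf T}X_i\prec\|w\|$ whenever $w$ is independent of $X_i$.

For $j\ge1$, write $Q_j=n^{-1}\sum_iW_i\delta_{Z_i}$. The weights are exchangeable and independent of the data. They have bounded moments of all orders, because they arise from $j-1$ rounds of multinomial sampling.

A *graph* is a finite multigraph, with loops allowed, in which each vertex $a$ carries a function $f_a\in\mathcal S$ and a signed measure $\nu_a$. Its value is
$$\int\prod_af_a(y_a,x_a^{\mathsf T}\beta_0)\prod_{\text{edges }ab}x_a^{\mathsf T}x_b\ \prod_a d\nu_a(z_a).$$
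Each $\nu_a$ is either some $Q_l$ or a difference $Q_l-P_0$. In the second case the vertex is *centered*. The *cycle rank* is the number of edges, minus the number of vertices, plus the number of components.

**Lemma 1.** *(a) A graph of cycle rank $s$ whose vertices all carry $P_0$ has value $O(p^s)$.*

*(b) If $F$ is a forest with $m\ge1$ centered vertices, then*
$$|\mathbb EF|\le C\kappa^{m/2},\qquad\|F-\mathbb EF\|_q\le Cn^{-1/2}\kappa^{(m-1)/2}.$$
*Consequently $\|F\|_q\le C\kappa^{m/2}$.*

*(c) $\|Q_l[xx^{\mathsf T}]\|_{\mathrm{op}}\prec1$.*

*Proof.* (a) Choose a spanning forest, and expand each of the other $s$ edges as a sum over $p$ coordinates. This gives $p^s$ forests whose vertex functions have bounded moments. Integrate each forest from its leaves. By (A.1) and Hölder's inequality, every vertex passes a bounded vector to its parent, so the value is $O(1)$.

(b) Write each centered measure as a sum of increments $Q_l-Q_{l-1}$, and take conditional expectations from the last generation down. A graph is a finite sum of products of means, so each step follows the moment–cumulant formula
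$$\mathbb E\Big[\prod_aQ_lh_a\,\Big|\,Q_{l-1}\Big]=\sum_{\text{partitions}}\ \prod_{\text{blocks }I}n^{1-|I|}\operatorname{cum}_{Q_{l-1}}(h_a:a\in I).\tag{A.2}$$
A factor that carries $Q_l-Q_{l-1}$ obeys the same formula, except that it cannot form a block by itself.

A cumulant is a fixed combination of products of means. A block $I$ therefore contributes $n^{1-|I|}$ and merges some of its vertices; we say that it makes $|I|-1$ *links*. Merging two vertices raises the cycle rank by one if they lie in the same component, and leaves it unchanged otherwise.

Thus $\mathbb EF$ is a sum of boundedly many terms. Each is a fixed multiple of $n^{-L}$ times a graph as in (a) of cycle rank at most $L$, where $L$ is the number of links. Every centered vertex lies in a block of size at least two at its own generation, so $L\ge m/2$. This proves the first bound.

For even $q$, apply the same expansion to $q$ disjoint copies of $F$. The terms factor over groups of linked copies. Hence $\mathbb E(F-\mathbb EF)^q$ is the sum of the terms in which every copy is linked to another. In such a term $L\ge qm/2$, and at least $q/2$ links join different components. The cycle rank is therefore at most $L-q/2$, even if all blocks are merged completely. The term is $O(n^{-L}p^{L-q/2})=O(n^{-q/2}\kappa^{q(m-1)/2})$.

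(c) The trace of $(Q_l[xx^{\mathsf T}])^q$ is a cycle. The same expansion bounds its mean by $C\max_Ln^{-L}p^{L+1}\le Cp$, for every $q$. ∎

**Lemma 2.** *Fix $j\ge1$. There is $c>0$ such that every $\rho\in(0,1/2]$ admits a $\kappa_0>0$ with the following property. If $\kappa\le\kappa_0$, then w.o.p. the log-likelihood under $Q_j$ is $c$-strongly concave on $\{\|\beta-\beta_0\|\le1\}$, and its maximizer is within $\rho$ of $\beta_0$. The same holds after any one or two of the $Z_i$ are deleted.*

*Proof.* Take $\|w\|=1$ and $\|\beta-\beta_0\|\le1$. By (A.1) and the Paley–Zygmund and Chebyshev inequalities, the set $\{|w^{\mathsf T}x|\ge1,\ |\beta^{\mathsf T}x|\le C\}$ has $P_0$-mass at least $c$. These sets form a class of Vapnik–Chervonenkis dimension $O(p)$.

Over such a class, the uniform deviation of an empirical distribution exceeds $C\sqrt\kappa+t$ with probability at most $e^{-2nt^2}$ (Boucheron et al., 2013, Chapters 6 and 13). Apply this in each generation. Deleting two observations removes mass $O_\prec(1/n)$. All the sets therefore keep mass at least $c/2$, which gives strong concavity.

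The squared norm of the score at $\beta_0$ is a tree with two centered vertices. By Lemma 1, it is at most $C\kappa+O_\prec(n^{-1/2})$. Deletion changes the score by $O_\prec(n^{-1/2})$. Strong concavity now locates the maximizer. ∎

## Appendix B Proof of Theorem 1 for the smooth measures

### B.1 Polynomial approximation

Let $\Delta=Q_j-P_0$, and let $r^{(s)}$ be the $s$th derivative of $r$ at $\eta_0$. Since $H_0=I$, the Taylor series of the score equation for $\delta=\beta-\beta_0$ reads
$$\delta=\sum_{s\ge0}\frac1{s!}\Delta[x\,r^{(s)}(x^{\mathsf T}\delta)^s]+\sum_{s\ge2}\frac1{s!}P_0[x\,r^{(s)}(x^{\mathsf T}\delta)^s].$$
Solve this equation formally in powers of $\Delta$. By induction, the term of degree $m$ is a fixed combination of trees with $m$ centered vertices and an extra factor $x$ at the root.

Let $\delta$ now denote the sum of the terms of degrees $1,\dots,M$, and put $\tilde\beta=\beta_0+\delta$. For even $q$, both $\|\delta\|^q$ and $Q_l(x^{\mathsf T}\delta)^q$ are combinations of forests with at least $q$ centered vertices. By Lemma 1, all their moment norms are $O(\kappa^{q/2})$.

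Expand the score at $\tilde\beta$ to order $M$. The terms of degree at most $M$ cancel by construction. The other polynomial terms have norm $O_\prec(\kappa^{(M+1)/2})$, by Lemma 1 applied to their squared norms. The Taylor remainder is at most
$$CQ_j[\|x\|\,|x^{\mathsf T}\delta|^{M+1}]\prec\sqrt p\,\kappa^{(M+1)/2}.$$
Because $\kappa\le n^{-\epsilon}$, we can fix $M\ge2k+2$ so large that Lemma 2 gives
$$\|\beta(Q_j)-\tilde\beta\|\prec n^{-3}.\tag{B.1}$$
For $f\in\mathcal S$ and $l\in\{j-1,j\}$, Taylor's formula then yields
$$Q_lf(y,x^{\mathsf T}\beta(Q_j))=\sum_{s=0}^M\frac1{s!}Q_l[f^{(s)}(y,\eta_0)(x^{\mathsf T}\delta)^s]+O_\prec(n^{-2}).\tag{B.2}$$
This treats Brier score and log loss.

For calibration, expand the estimating equation to order $M$ in $\vartheta-(0,1)$. Its coefficients are means of the form (B.2), and they lie within $O_\prec(\sqrt\kappa)$ of their population values. At those values the root is $(0,1)$. Also $J\succeq cI$, by C3 and the comparison preceding (A.1). For CITL, $J=P_0v\ge c$ without C3.

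By the implicit function theorem, the root of the truncated equation is a smooth function of the coefficients, with bounded derivatives. It is within $O_\prec(\sqrt\kappa)$ of $(0,1)$, and hence within $O_\prec(\kappa^{(M+1)/2})$ of the exact root. Expand this smooth function to order $M$ and substitute (B.2).

In every case we obtain a function $\tilde\Psi$, the same for all $j$, such that $\Psi(Q_j,Q_l)=\tilde\Psi(Q_j,Q_l)+O_\prec(n^{-2})$. It has the form
$$\tilde\Psi(P,Q)=\Psi(P_0,P_0)+(P-P_0)\phi_{\mathrm{tr}}+(Q-P_0)\phi+\mathcal R(P,Q),\tag{B.3}$$
where $\mathcal R$ is a combination, with bounded coefficients, of forests with at least two centered vertices.

### B.2 Variation and bias

Put $\tilde O_j=\tilde\Psi(Q_j,Q_j)-\tilde\Psi(Q_j,Q_{j-1})$. We have $|O_j|\le1$ and $\|\tilde O_j\|_q=O(\sqrt\kappa)$. Hence $\mathbb E|O_j-\tilde O_j|=O(n^{-3/4})$.

The term in $\phi_{\mathrm{tr}}$ cancels from $\tilde O_j$. By Lemma 1, the terms from $\mathcal R$ have standard deviation $O(\sqrt{\kappa/n})$. This proves (a).

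For (b), let $P^\star$ be the empirical distribution of $n$ draws from $P$. Define
$$\mathcal TF(P)=\mathbb EF(P^\star),\qquad\tilde\Omega(P)=\mathbb E\{\tilde\Psi(P^\star,P^\star)-\tilde\Psi(P^\star,P)\}.$$
Then $\mathbb E\tilde O_j=\mathcal T^{j-1}\tilde\Omega(P_0)$. By (A.2), there are finite expansions
$$\tilde\Omega=\sum_{L\ge1}n^{-L}\tilde\Omega_L,\qquad\mathcal T-I=\sum_{L\ge1}n^{-L}\mathcal G_L.$$
In both, the terms without links cancel. Here $\tilde\Omega_L$ is a combination of graphs of cycle rank at most $L$, and $\mathcal G_L$ raises the cycle rank by at most $L$.

Every term of $(I-\mathcal T)^k\tilde\Omega(P_0)$ therefore has $L\ge k+1$ links in total. By Lemma 1(a), it is $O(\kappa^L)$. This proves (b), with
$$c_k=(-1)^kp^{-(k+1)}\mathcal G_1^k\tilde\Omega_1(P_0).$$
Forests with more than $2k+2$ centered vertices require more than $k+1$ links. Hence $c_k$ does not depend on $M$.

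### B.3 Coverage

This step uses only (a), so it will also apply to AUC. With probability tending to one, $A_n-\theta_{\mathrm{FM},n}=O_1$. Insert (a) into (2). For either replicate, the constants $\omega_j$ sum to $d_k$. In an average over $B$ chains, the linear terms are conditionally independent and centered, so they contribute $O((nB)^{-1/2})$ in $L^2$. Thus, on the same event,
$$\sqrt n\,(D_b-\theta_{\mathrm{FM},n})/\sigma=\lambda_n+\zeta-\zeta_b^\star+e_b,\qquad\mathbb E|e_b|\to0,$$
where $\zeta=\sqrt n(P_n-P_0)\phi/\sigma$ and $\zeta_b^\star=\sqrt n(P_n^{\star b}-P_n)\phi/\sigma$.

The moments of $\phi$ are bounded and C2 holds. By Lyapunov's theorem, $\zeta$ is asymptotically standard normal, and so is $\zeta_b^\star$ conditionally on the data. The $\zeta_b^\star$ are conditionally independent, and the average of $|e_b|$ tends to zero in probability. The two empirical quantiles of the left side are therefore $\lambda_n+\zeta\pm z+o_p(1)$. This proves (c). ∎

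## Appendix C Proof of Theorem 1 for AUC

Condition C4 implies $\|u\|\le C$, because $w^{\mathsf T}u=P_0[S_1w^{\mathsf T}X]$. For $l\in\{j-1,j\}$, define
$$\chi_y(\xi)=Q_l[\mathbf 1\{Y=y\}\exp(\mathrm i\xi X^{\mathsf T}\tilde\beta)].$$

### C.1 High frequencies

We first show that, for every $N$ and all $\xi>0$,
$$\mathbb E|\chi_y(\xi)|^2\le C(n^{-1}+\xi^{-N}).\tag{C.1}$$
For $l\ge1$, let $W_i$ be the weights of $Q_l$. Exchangeability bounds the left side by
$$C/n+\big|\mathbb E[W_1W_2\mathbf 1\{Y_1=Y_2=y\}e^{\mathrm i\xi V}]\big|,\qquad V=(X_1-X_2)^{\mathsf T}\beta_0+R,$$
where $R=(X_1-X_2)^{\mathsf T}\delta$. For $l=0$ the same holds with two new observations and unit weights. Let $\partial$ act on $X_1$, so that $\partial V=1+\partial R$.

By B.1 and exchangeability, $\|R\|_q\le Cn^{-\epsilon/2}$. We claim that the derivatives of $R$ are also small. The number of edge factors in $R$ is bounded in terms of $M$. Hence $\|\partial^sR\|_q\le C_{s,q}n^{C_M}$, with an exponent that is free of $s$ and $q$.

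For even $q$, apply C4 to $F(\partial F)^{q-1}$ and use Hölder's inequality. This gives
$$\|\partial F\|_q^2\le C\|F\|_{2q}\|\partial F\|_q+C\|F\|_q\|\partial^2F\|_q.$$
Let $t_s$ be the larger of $-\epsilon/2$ and $\sup_q\limsup_n\log\|\partial^sR\|_q/\log n$. The inequality implies
$$t_{s+1}\le\max\{t_s,(t_s+t_{s+2})/2\}.$$
If $t_{s+1}>t_s$ for some $s$, then every later increment is at least as large. This contradicts $t_s\le C_M$. Hence $t_s=-\epsilon/2$ for all $s$.

Let $F$ be a smooth function of $\partial R$ that equals 1 when $|\partial R|\le1/4$ and vanishes when $|\partial R|\ge1/2$. Inserting $F$ changes the expectation by $O(n^{-N})$. By the product rule,
$$(\mathrm i\xi)^NFe^{\mathrm i\xi V}=F\{(\partial V)^{-1}\partial\}^Ne^{\mathrm i\xi V}=\sum_{s\le N}\partial^s(F_se^{\mathrm i\xi V}),$$
where the $F_s$ are free of $\xi$ and have bounded moments. Condition C4 now gives (C.1).

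The indicator of $|s|\le1/n$ is at most $Cn^{-1}\int_{-n}^n(1-|\xi|/n)e^{\mathrm i\xi s}d\xi$. By (C.1), the case–control pairs whose scores under $\tilde\beta$ differ by at most $1/n$ therefore have expected mass $O(1/n)$. By (B.1), the other pairs keep their order under $\beta(Q_j)$, except on a set of mass $O_\prec(1/n)$.

The integral (4) with $\Xi=n^2$ differs from $\operatorname{sgn}(s)$ by at most $C\min\{1,(n^2|s|)^{-1}\}$. For any fixed $\epsilon'>0$, (C.1) shows that frequencies in $[n^{\epsilon'},n^2]$ contribute $O(n^{-1}\log n)$ in $L^1$. Up to an $L^1$ error of $n^{-1+o(1)}$, the numerator in (1) is thus
$$\frac2\pi\int_0^{n^{\epsilon'}}\operatorname{Im}\{\chi_1(\xi)\overline{\chi_0(\xi)}\}\,\frac{d\xi}{\xi}.\tag{C.2}$$

### C.2 Low frequencies

The integrand in (C.2) is a difference of two products of means. Each product pairs a case mean with a control mean, using the functions $\cos\xi\eta$ and $\sin(\xi\eta)/\xi$. Expand these means as in (B.2). Expand the reciprocal of the denominator in (1) as well, noting that $P_0Y=P_0\mu(\eta_0)$ is bounded away from 0 and 1.

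If $\epsilon'\le\epsilon/4$ and $M$ is large, the total Taylor error is $O_\prec(n^{-1})$. We obtain (B.3) as an integral over $\xi$, with coefficients bounded by $C(1+\xi)^{2M}$. Now choose $\epsilon'\le\epsilon/(8M+4)$. By Lemma 1, the nonlinear terms have standard deviation $O(n^{-1/2-\epsilon/4})$.

Next consider any graph that arises in B.2. If the case root and the control root have been merged, it vanishes because $y(1-y)=0$. Otherwise, root the spanning tree in Lemma 1(a) at the case root. For $\xi\ge1$, the last integral is a combination of terms $P_0[he^{\pm\mathrm i\xi\eta_0}]$, apart from a power of $\xi$. Here $h$ is a product of a function in $\mathcal S$ and linear forms with bounded coefficient vectors. Since $\partial\eta_0=1$, condition C4 and the product rule give
$$|P_0[he^{\pm\mathrm i\xi\eta_0}]|\le C\xi^{-N}\sum_{s\le N}\|\partial^sh\|_2.$$
A graph of cycle rank $s$ is therefore $O(p^s(1+\xi)^{-N})$ for every $N$.

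The bias calculation in B.2 can now be integrated over $\xi$, with $c_k$ defined by the integral over $(0,\infty)$. The same decay shows that the truncated linear term differs from $\phi$ by $O(n^{-1})$ in $L^2(P_0)$. This proves (a) and (b), and B.3 gives (c). ∎

## Appendix D Proof of Theorem 2

### D.1 Deleting one observation

This subsection assumes only C1 and $\kappa\le\kappa_0$. Let $\hat\beta=\beta(Q_j)$, with fitted values $\hat\eta_i,\hat r_i,\hat v_i$. Put
$$H=n^{-1}\sum_iW_i\hat v_iX_iX_i^{\mathsf T},\qquad H_i=H-n^{-1}W_i\hat v_iX_iX_i^{\mathsf T}.$$
A superscript $-i$ denotes recomputation with $W_i$ set to zero.

To define all variables everywhere, we maximize each likelihood over the ball $\|\beta-\beta_0\|\le\rho$. We also replace by $I$ any Hessian that is not bounded below by $cI$. By Lemma 2, these changes have no effect w.o.p.

**Lemma 3.** *The following bounds hold, also after one other observation is deleted:*
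$$\|\hat\beta-\hat\beta^{-i}-n^{-1}W_i\hat r_i(H^{-i})^{-1}X_i\|\prec n^{-1},\tag{D.1}$$
$$\max_{l\ne i}|X_l^{\mathsf T}(\hat\beta-\hat\beta^{-i})|\prec n^{-1/2},\qquad\|H_i-H^{-i}\|_{\mathrm{op}}\prec n^{-1/2}.\tag{D.2}$$

*Proof.* Put $\beta^\circ=\hat\beta^{-i}+n^{-1}W_ir^\circ(H^{-i})^{-1}X_i$, where $r^\circ\in(-1,1)$ is the unique solution of $r^\circ=r(Y_i,X_i^{\mathsf T}\beta^\circ)$. For $l\ne i$, independence of $X_i$ gives $e_l=X_l^{\mathsf T}(\beta^\circ-\hat\beta^{-i})\prec n^{-1/2}$.

In the score at $\beta^\circ$, the terms linear in the $e_l$ cancel the contribution of $Z_i$. What remains is $n^{-1}\sum_{l\ne i}W_lX_lO(e_l^2)$. By Lemma 1(c), its norm is $O_\prec(n^{-1})$.

Lemma 2 then gives $\|\hat\beta-\beta^\circ\|\prec n^{-1}$. This implies $\hat r_i-r^\circ\prec n^{-1/2}$, which yields (D.1), and it implies the first bound in (D.2). The second bound follows from the first and Lemma 1(c). ∎

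### D.2 Reduction to a scalar model

We now use the coordinates of (3), which differ from those of Appendix A by a well-conditioned linear map. Let $\epsilon=1/(20k+40)$, and suppose that $n^{-\epsilon}\le\kappa\le\kappa_0$. Write
$$\hat\beta=(\hat a,\hat b,\hat\beta_G),\qquad\hat s=\|\hat\beta_G\|^2,\qquad\hat g=p^{-1}\operatorname{tr}H^{-1}.$$
By Lemma 3, one deletion changes $\hat a,\hat b,\sqrt{\hat s}$, and $\kappa\hat g$ by $O_\prec(n^{-1/2})$.

For parameters $(a,b,s)$ and $A\ge0$, let $\eta(A)$ be the solution of
$$\eta=a+bU+\sqrt s\,\zeta+A\,r(Y,\eta),\tag{D.3}$$
where $\zeta\sim N(0,1)$ is independent of $(U,Y)$. The solution is 1-Lipschitz in $A$ and in $a+bU+\sqrt s\zeta$.

Given the other data, $X_i^{\mathsf T}\hat\beta^{-i}$ has the form $a+bU_i+\sqrt s\,\zeta_i$ with the leave-one-out parameters. Concentration of Gaussian quadratic forms gives
$$n^{-1}X_i^{\mathsf T}(H^{-i})^{-1}X_i=\kappa\hat g^{-i}+O_\prec(n^{-1/2}).$$
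By (D.1), $\hat\eta_i$ is therefore within $O_\prec(n^{-1/2})$ of the solution $\eta_i^\circ$ of (D.3) with these parameters and $A=\kappa\hat g^{-i}W_i$.

Let $W_i'$ be the weights of $Q_{j-1}$ when $j\ge2$. Consider a function $F_i$ of $(W_i,W_i',U_i,Y_i,\eta_i^\circ,\kappa\hat g^{-i})$ that is polynomially bounded, together with its derivatives in the last two arguments. Center it given the weights and the other observations. For $i\ne l$, the centered variables satisfy
$$\mathbb E F_iF_l=\mathbb E(F_i-F_i^{-l})(F_l-F_l^{-i})=O(n^{-1+o(1)}).$$
Their average is thus at most $n^{-1/2+o(1)}$ in $L^2$.

Next couple each round of multinomial sampling with Poisson sampling. All but $O_\prec(\sqrt n)$ of the pairs $(W_i,W_i')$ then agree with independent copies of a pair $(W,W')$. Here $W$ is generation $j-1$ of a Galton–Watson process with one ancestor and Poisson(1) offspring, and $W'$ is the preceding generation. It follows that sample averages of the functions above equal their expectations in the scalar model at $(\hat a,\hat b,\hat s,\hat g)$, with $L^1$ error $n^{-1/2+o(1)}$.

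Let $\mathsf E$ denote expectation in the scalar model with $W$ size-biased, and put $A=\kappa gW$. We apply the preceding approximation to the exact identities
$$\sum_iW_i\hat r_i\,(1,U_i,\hat\eta_i)=0,\qquad\sum_iW_i\hat v_i\,n^{-1}X_i^{\mathsf T}H^{-1}X_i=p.$$
By the Sherman–Morrison formula, the $i$th term of the last sum is $A_i\hat v_i/(1+A_i\hat v_i)+O_\prec(n^{-1/2})$, where $A_i=\kappa\hat gW_i$. Gaussian integration by parts gives $\mathsf E[r\sqrt s\zeta]=-s\,\mathsf E[v/(1+Av)]$. Hence the estimates solve
$$\mathsf E[r]=\mathsf E[rU]=0,\qquad g\,\mathsf E\Big[\frac v{1+Av}\Big]=1,\qquad s=g\,\mathsf E[Ar^2]\tag{D.4}$$
with $L^1$ error $n^{-1/2+o(1)}/\kappa$.

These equations are smooth in $(a,b,s,g,\kappa)$, one-sidedly at $s=0$ and $\kappa=0$. At $\kappa=0$ they have the solution $(a_0,b_0,0,1/P_0v)$, where the Jacobian is block triangular and nonsingular. Lemma 2 places $(\hat a,\hat b,\hat s)$ near this solution and bounds $\hat g$. The third equation then places $\hat g$ near $1/P_0v$. For small $\kappa_0$, the estimates are therefore within $n^{-1/2+o(1)}/\kappa$, in $L^1$, of the smooth local solution of (D.4). That solution has $s\asymp\kappa$.

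At this solution, let $\nu^+$ and $\nu^-$ be the $\mathsf E$-laws of $(Y,\eta(A))$ and $(Y,\eta(A-\kappa g))$. Before size-biasing, $W$ given $W'$ is Poisson, so $\mathbb E[W'F(W)]=\mathbb E[WF(W-1)]$. Consequently, for a function of outcome and fitted score, the means under $Q_j$ and $Q_{j-1}$ are within $O(n^{-2/5})$ in $L^1$ of the means under $\nu^+$ and $\nu^-$. This holds uniformly over functions with a given polynomial bound on themselves and their first derivatives. For $j=1$ it also holds, because then $W=1$ and a new observation has score $\eta(0)$.

Put $\bar\omega_j(\kappa)=\mathcal M(\nu^+)-\mathcal M(\nu^-)$. We conclude that
$$\mathbb E|O_j-\bar\omega_j(\kappa)|=O(n^{-1/8}).\tag{D.5}$$
For Brier score and log loss this is immediate. For calibration it follows from the nonsingularity of $J$.

For AUC, let $q_y$ be the subdensity of $a+bU+\sqrt s\zeta$ on $\{Y=y\}$. Then $\nu^+$ has subdensity $\mathsf E[(1+Av)\,q_y(\eta-Ar)]$, and $\nu^-$ has an analogous one. These are bounded and depend smoothly on the parameters, because $b>0$. Compare the class-conditional distribution functions at $n^{2/15}$ quantiles, using ramps of width $n^{-2/15}$. This bounds the expected Kolmogorov distance by $O(n^{-2/15})$, which suffices for (D.5).

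### D.3 The constants and the limiting coverage

Let $m_l(j)$ be the $l$th factorial moment of $W$ before size-biasing. Poisson offspring give
$$m_l(j+1)=m_l(j)+\tbinom l2m_{l-1}(j)+\text{a combination of lower factorial moments}.$$
By induction, $\mathsf EW^l$ is a polynomial in $j$ with leading term $(l+1)!\,(j/2)^l$. This term equals $\mathbb E(j\Gamma/2)^l$, where $\Gamma$ is a gamma variable with shape 2 and scale 1.

Solve (D.4) with $A=gt\Gamma/2$ in place of $\kappa gW$. Let $\phi_t$ be the influence function at the resulting law of $(Y,\eta)$, and define
$$\Theta(t)=g\,\mathsf E\Big[\frac{\phi_t'(Y,\eta)\,r}{1+Av}\Big].\tag{D.6}$$

Expand $\bar\omega_j$ in the shift $\kappa g$ that separates $\nu^-$ from $\nu^+$. Since $d\eta/dA=r/(1+Av)$, the first term is $\kappa$ times the expression in (D.6), evaluated at $A=\kappa gW$. Later terms carry at least the factor $\kappa^2$. Apart from these factors, the Taylor series depend on $\kappa$ and $j$ only through the quantities $\kappa^l\mathsf EW^l$.

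The coefficient of $\kappa^{l+1}$ in $\bar\omega_j$ is therefore a polynomial in $j$ of degree at most $l$, whose $j^l$ coefficient is $\Theta^{(l)}(0)/l!$. Taking $k$th differences gives
$$\sum_{i=0}^k(-1)^i\binom ki\bar\omega_{i+1}(\kappa)=(-1)^k\Theta^{(k)}(0)\,\kappa^{k+1}+O(\kappa^{k+2}).\tag{D.7}$$
For each $p$, choose $n=\lfloor p^{1/(1-\epsilon)}\rfloor$. Comparing (D.5) and (D.7) with Theorem 1(b) shows that
$$c_k\to c_k^\infty=(-1)^k\Theta^{(k)}(0).$$

Suppose that this limit is nonzero. Along subsequences with $\kappa\le n^{-\epsilon}$, Theorem 1 gives the stated coverage. For $n^{-\epsilon}\le\kappa\le\kappa_0$, (D.5) shows that each $D_b-\theta_{\mathrm{FM},n}$ is within $O(n^{-1/8})$ in $L^1$ of (D.7), outside one event of vanishing probability. For small $\kappa_0$, the absolute value of (D.7) is at least $c\kappa^{k+1}\ge cn^{-1/20}$. All but a vanishing fraction of the replicates then lie on one side of the target, and the coverage tends to zero.

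### D.4 The constants do not vanish

By implicit differentiation, $\Theta^{(k)}(0)$ is a rational function of $a_0$, $b_0$, and integrals of polynomially bounded functions against one or two $N(a_0,b_0^2)$ densities. Its denominator does not vanish. It is therefore real analytic on $\mathbb R\times(0,\infty)$, and it suffices to find one point where it is nonzero.

Let $a_0\to-\infty$, so that $\pi_0=P_0Y\to0$. Put $t=\pi_0\tau$ and $\Lambda=e^\eta/\pi_0$. Let $\mathsf E_1$ and $\mathsf E_0$ denote expectation given $Y=1$ and $Y=0$. The corresponding laws of $U$ tend to $N(b_0,1)$ and $N(0,1)$.

Use $a-\log\pi_0$ and $\pi_0g$ as unknowns, and divide the first two equations in (D.4) by $\pi_0$. Every derivative of $\mu/\pi_0$ is bounded by $C\Lambda$, so the Taylor coefficients of the system converge by dominated convergence. The limiting system is
$$\mathsf E_0[\Lambda(1,U)]=(1,b_0),\qquad\pi_0g\,\mathsf E_0\Lambda=1,\qquad s=\pi_0g\,\mathsf EA.$$
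Its Jacobian is nonsingular, so the Taylor coefficients of the solution converge too. The limiting solution has $\pi_0g=1$, $b=b_0$, $s=\tau$, and $A=\tau\Gamma/2$.

Put $V=b_0^2+\tau$. In the limit, $\log\Lambda$ is $N(-V/2,V)$ for controls. For cases it is the sum of $A$ and an independent $N(b_0^2-V/2,V)$ variable. Hence
$$\mathsf E_0\Lambda^2=e^V,\qquad\mathsf E_1\Lambda=e^{b_0^2}(1-\tau/2)^{-2},\qquad\mathsf E_1[\Lambda(2+A)]=2e^{b_0^2}(1-\tau/2)^{-3}.$$

Write $\langle h\rangle=g\,\mathsf E[h/(1+Av)]$ and $\bar\eta=\mathsf E[v\eta]/\mathsf Ev$. Let $f_0,f_1$ be the class-conditional densities of $\eta$. Formula (D.6) gives the following expressions, with limits taken coefficientwise in $\tau$.

| Measure | $\Theta$ | Limit |
|---|---|---|
| Brier score | $-2\langle r^2v\rangle$ | $\Theta/\pi_0\to-2e^{b_0^2}(1-\tau/2)^{-2}$ |
| Log loss | $-1+\langle r(2\mu+Av)\rangle$ | $(\Theta+1)/\pi_0\to e^{b_0^2}\{2(1-\tau/2)^{-3}-(2+\tau)e^\tau\}$ |
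| CITL | $-\langle rv\rangle/\mathsf Ev$ | $\Theta\to-e^{b_0^2}\{(1-\tau/2)^{-2}-e^\tau\}$ |
| Slope | $\langle r^2-rv(\eta-\bar\eta)\rangle/\mathsf E[v(\eta-\bar\eta)^2]$ | $\pi_0\Theta\to1/V$ |
| Intercept | $\Theta_{\mathrm{CITL}}-\bar\eta\,\Theta_{\mathrm{slope}}$ | $\pi_0\Theta/\log\pi_0\to-1/V$ |
| AUC | $\langle r\{Yf_0/\pi_0-(1-Y)f_1/(1-\pi_0)\}\rangle$ | $\pi_0\Theta\to(4\pi V)^{-1/2}\,\mathbb Ee^{-(b_0^2+A)^2/(4V)}$ |

For log loss we used $r^2=v+r(1-2\mu)$ and (D.4).

For Brier score, slope, and intercept, every Taylor coefficient of the limit is nonzero. For AUC, put $\tau=b_0^2\tau'$ and let $b_0\to0$. After multiplication by $b_0$, the limit tends coefficientwise to $\{4\pi(1+\tau')\}^{-1/2}$, all of whose coefficients are nonzero. For log loss and CITL, the coefficient of $\tau^k$ is a nonzero multiple of $(k+1)2^{-k}-1/k!$, which is positive for $k\ge2$.

It remains to treat these last two measures at $k=1$. Return to fixed $(a_0,b_0)$. At $t=0$, both $s$ and $\mathsf EA$ have derivative $g$. Let $\ell$ be the derivative of $a+bU$. Using $\mathbb E(r\mid U)=0$ and $\mathbb E(r^2\mid U)=v$, we find for smooth $h$ that
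$$\frac d{dt}\,\mathsf E\Big[\frac{r\,h(\eta)}{1+Av}\Big]\Big|_{t=0}=-P_0\big[vh\{\ell+g(1-2\mu)/2\}\big].$$
Differentiating the first two equations in (D.4) shows that the expression in braces is $v$-orthogonal to $1$ and $U$. It therefore equals $-g\mu^\perp$, where $\mu^\perp\ne0$ is the residual of $\mu(\eta_0)$ after $v$-weighted projection on $(1,U)$.

For log loss, $\Theta=-1-\langle r(1-2\mu)\rangle$, so $\Theta'(0)=2g^2P_0[v(\mu^\perp)^2]>0$. For CITL, $\Theta'(0)=-g^3P_0[v^2\mu^\perp]$. As $\pi_0\to0$, this tends to $-\mathsf E_0[\Lambda(\Lambda^\perp)^2]<0$, where the residual $\Lambda^\perp$ is taken with weight $\Lambda$.

Each of the countably many constants thus vanishes only on a null set. ∎

## Appendix E Proof of Theorem 3

Take $j=1$ in D.1, so that all weights equal one. Let $\nu_\beta$ be the law of $(Y,X^{\mathsf T}\beta)$ under $P_0$, and put $\bar\nu=\mathbb E\nu_{\hat\beta}$. Fix a deterministic $f\in\mathcal S$ and define
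$$R(\beta)=\nu_\beta f,\qquad g_i=f(Y_i,\eta_i^-)-R(\hat\beta^{-i}),\qquad S=\sum_ig_i.$$
Let $M$ be the matrix with zero diagonal and entries $M_{il}=g_l-g_l^{-i}$. Both $g_l$ and $M_{il}$ have mean zero given all observations other than $Z_l$.

### E.1 Effects of deletion

By (D.1), if $w$ does not depend on $Z_i$, then
$$w^{\mathsf T}(\hat\beta-\hat\beta^{-i})\prec\|w\|/n.\tag{E.1}$$
The gradient and Hessian of $R$ are bounded on the ball, and $\|\hat\beta-\hat\beta^{-i}\|\prec n^{-1/2}$. Hence $R(\hat\beta)-R(\hat\beta^{-i})\prec n^{-1}$, and
$$(\hat\nu-\nu_{\hat\beta})f=S/n+O_\prec(n^{-1}).\tag{E.2}$$

For $i\ne l$, put $e_{il}=X_l^{\mathsf T}(\hat\beta^{-l}-\hat\beta^{-il})$. Apply Lemma 3 to the sample without $Z_l$. Its remainders are independent of $X_l$, so $e_{il}\prec n^{-1/2}$ and
$$
e_{il}=\frac{\hat r_i^{-l}}nX_l^{\mathsf T}(H^{-il})^{-1}X_i+O_\prec(n^{-1})
=\frac{\hat r_i^{-l}}{n(1-h_i^{-l})}X_l^{\mathsf T}(H^{-l})^{-1}X_i+O_\prec(n^{-1}).\tag{E.3}
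$$
The second form uses (D.2) and the Sherman–Morrison formula. That formula also gives $(1-h_i)^{-1}\prec1$.

Now replace $H^{-l}$ by $H_l$ in the vector $\{n^{-1}X_i^{\mathsf T}(H^{-l})^{-1}X_l\}_{i\ne l}$. By (D.2) and Lemma 1(c), this changes the vector by $O_\prec(n^{-1/2})$ in Euclidean norm. The new vector is $\{K_{il}/(1-h_l)\}_{i\ne l}$. In particular, $K_{il}\prec n^{-1/2}$ for $i\ne l$. It follows that $\hat r_i^{-l}-\hat r_i$ and $h_i^{-l}-h_i$ are $O_\prec(n^{-1/2})$.

Taylor's formula gives $M_{il}=f'(Y_l,\eta_l^-)\,e_{il}+O_\prec(n^{-1})$. Thus $M$ is within $O_\prec(1)$, in Frobenius norm, of the matrix with zero diagonal and entries
$$\frac{\hat r_i\,K_{il}\,f'(Y_l,\eta_l^-)}{(1-h_i)(1-h_l)}.$$
Since $\|K\|_{\mathrm{op}}\prec1$, we obtain
$$M_{il}\prec n^{-1/2},\qquad\|M\|_{\mathrm{op}}\prec1,\qquad n^{-1}\operatorname{tr}M^2=\Upsilon+O_\prec(n^{-1/2}).\tag{E.4}$$
Here $\Upsilon$ is the second term of (5), computed with $f$ in place of $\hat\phi$.

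### E.2 A Stein identity

Let $F=S/\sqrt n$, $F^{-i}=S^{-i}/\sqrt n$, and $T=n^{-1}(\sum_ig_i^2+\operatorname{tr}M^2)$. Take $\varphi(x)=e^{\mathrm itx}$ with $t$ bounded.

We have $S-S^{-i}=g_i+\sum_lM_{il}$. By (E.4), $\sum_i(S-S^{-i})^2\prec n$. Conditional centering and Taylor's formula give
$$
\begin{aligned}
\mathbb E[F\varphi(F)]&=n^{-1/2}\sum_i\mathbb E\big[g_i\{\varphi(F)-\varphi(F^{-i})\}\big]\\
&=n^{-1}\mathbb E\Big[\varphi'(F)\Big(\sum_ig_i^2+\sum_{i\ne l}g_iM_{il}\Big)\Big]+O(n^{-1/2+o(1)}).
\end{aligned}
$$
Put $s_l=\varphi'(F)-\varphi'(F^{-l})$, so that $\|s\|\prec1$. Because $M_{il}$ is centered in $Z_l$, we may subtract $\varphi'(F^{-l})g_i^{-l}$ from its multiplier. This yields
$$\mathbb E[\varphi'(F)g_iM_{il}]=\mathbb E[\varphi'(F)M_{li}M_{il}]+\mathbb E[(g_i-M_{li})M_{il}s_l].$$
By (E.4), the sum over $i\ne l$ of the last terms is $O(n^{1/2+o(1)})$. Therefore
$$\mathbb E[F\varphi(F)]=\mathbb E[T\varphi'(F)]+O(n^{-1/2+o(1)}).\tag{E.5}$$

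The same calculation with $\varphi(x)=x$ gives $\mathbb EF^2=\mathbb ET\le n^{o(1)}$. We also use the Efron–Stein inequality in the form $\operatorname{Var}G\le\sum_i\mathbb E(G-G^{-i})^2$, where $G^{-i}$ is any statistic not depending on $Z_i$ (Boucheron et al., 2013, Theorem 3.1). Applied to $R(\hat\beta)$ and combined with (E.2), it gives
$$\|(\hat\nu-\bar\nu)f\|_2+\|(\nu_{\hat\beta}-\bar\nu)f\|_2\le n^{-1/2+o(1)}.\tag{E.6}$$
This bound is uniform over functions with a given polynomial bound on $f$, $f'$, and $f''$.

### E.3 Concentration of the variance

Applying (E.6) to $f$ and $f^2$ shows that $n^{-1}\sum_ig_i^2$ is within $n^{-1/2+o(1)}$ of $\operatorname{Var}_{\bar\nu}f$ in $L^1$.

In $\Upsilon$, replace $\eta_i^-$ by $\hat\eta_i-\hat r_iK_{ii}/(1-h_i)$. By Lemma 3, the cost is $O_\prec(n^{-1/2})$. For a given design and outcomes, the result is a smooth function of the vector $\eta$ of fitted scores:
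$$\Upsilon(\eta)=n^{-1}\operatorname{tr}\Pi(\eta)^2,\qquad\Pi_{il}=K_{il}\psi_l\,\mathbf 1\{i\ne l\}.$$
We show that deleting $Z_m$ changes it by $O_\prec(n^{-1})$.

First hold the other scores fixed. The terms with index $m$ contribute $O_\prec(n^{-1})$. Each remaining $K_{il}$ changes by $\hat v_mK_{im}K_{ml}/(1-h_m)\prec n^{-1}$, so each $\psi_i$ changes by $O_\prec(n^{-1})$. The only term that entrywise bounds do not control is a multiple of
$$n^{-1}\sum_{i\ne l}(\psi_iK_{im})\,K_{il}\,(\psi_lK_{lm}).$$
It is $O_\prec(n^{-1})$ because $\|K\|_{\mathrm{op}}\prec1$.

Next, within the reduced sample, move the scores by $e_l=X_l^{\mathsf T}(\hat\beta-\hat\beta^{-m})$. Then $\|e\|_\infty\prec n^{-1/2}$ and $\|e\|\prec1$. The derivative of $K$ in any direction $w$ is $-K\operatorname{diag}(v'w)K$. Along the segment we therefore have
$$\|\Pi\|_F\prec\sqrt n,\qquad\|\partial_w\Pi\|_F\prec\|w\|,\qquad\|\partial_w^2\Pi\|_F\prec\|w\|_\infty\|w\|.$$
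The second-order Taylor remainder of $\Upsilon$ is thus $O_\prec(n^{-1})$. The gradient at the fit without $Z_m$ has norm $O_\prec(n^{-1/2})$ and does not depend on $Z_m$. By Lemma 1(c) and (E.1), the linear term is also $O_\prec(n^{-1})$.

Apply the Efron–Stein inequality to $\Upsilon$, truncated to $[-n,n]$. With $\sigma_*^2=\mathbb ET$, we obtain $\mathbb E|T-\sigma_*^2|\le n^{-1/2+o(1)}$.

To bound $\sigma_*^2$, use the first form of (E.3):
$$M_{12}M_{21}=n^{-2}\{X_1^{\mathsf T}(H^{-12})^{-1}X_2\}^2\,b(Z_1)b(Z_2)+O_\prec(n^{-3/2}).$$
Given $Z_3,\dots,Z_n$, the function $b$ is fixed. It is defined by $b(Z_1)=\hat r_1^{-2}f'(Y_1,X_1^{\mathsf T}\hat\beta^{-12})$, where the superscript $-2$ denotes deletion of $Z_2$. The conditional mean of the main term is
$$n^{-2}\big\|(H^{-12})^{-1/2}\,P_0[b\,XX^{\mathsf T}]\,(H^{-12})^{-1/2}\big\|_F^2,$$
which lies in $[0,Cp/n^2]$ by (A.1). Hence
$$\operatorname{Var}_{\bar\nu}f-o(1)\le\sigma_*^2\le\operatorname{Var}_{\bar\nu}f+C\kappa+o(1).$$

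By (E.5), the characteristic function $\chi$ of $F$ satisfies $\chi'(t)=-\sigma_*^2t\chi(t)+o(1)$, uniformly on bounded sets. If $\operatorname{Var}_{\bar\nu}f\ge c$, it follows that
$$\sqrt n\,(\hat\nu-\nu_{\hat\beta})f/\sigma_*\rightsquigarrow N(0,1),\qquad\operatorname{Var}_{\hat\nu}f+\Upsilon=\sigma_*^2+o_p(1).\tag{E.7}$$

### E.4 The six measures

Take $f=\phi_{\bar\nu}$. The law $\bar\nu$ is a mixture of laws $\nu_\beta$ with $\|\beta-\beta_0\|\le\rho$. For small $\rho$, its calibration parameters are near $(0,1)$ and satisfy $J\succeq cI$.

For AUC, small $\rho$ ensures $u^{\mathsf T}\beta\ge1/2$. By C4, the class-conditional characteristic functions of $\nu_\beta$ and $\bar\nu$ are then $O((1+|\xi|)^{-N})$ for every $N$. The corresponding densities have bounded derivatives of all orders.

In all cases $f\in\mathcal S$, and $\operatorname{Var}_{\bar\nu}f-\sigma^2\to0$ uniformly as $\rho\to0$. Fix $\rho$ so that $\operatorname{Var}_{\bar\nu}f\ge\sigma^2/2$, and take $\kappa_0$ from Lemma 2. It remains to show that
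$$\hat\theta-\theta_{\mathrm{FM},n}=(\hat\nu-\nu_{\hat\beta})f+o_p(n^{-1/2}),\qquad|\hat\phi-f|+|\hat\phi'-f'|\le O_p(n^{-1/6})(1+|\eta|)^2.\tag{E.8}$$

For Brier score and log loss, there is nothing to prove.

For calibration, apply (E.6) to the estimating function and its Jacobian at the solution for $\bar\nu$. The second derivatives are bounded by $C(1+|\eta|)^3$. For $\nu=\hat\nu$ and for $\nu=\nu_{\hat\beta}$, Taylor's formula therefore gives
$$\mathcal M(\nu)-\mathcal M(\bar\nu)=(\nu-\bar\nu)f+O_p(n^{-1+o(1)}).$$
The parameters and Jacobian entering $\hat\phi$ have errors $O_p(n^{-1/2+o(1)})$. This proves (E.8) for calibration.

For AUC, the smoothing (4) changes the AUC at $\nu_{\hat\beta}$ and at $\bar\nu$ by $O(\Xi^{-N})$. The same bound holds for the change in $f$ and $f'$. The smoothed numerator has the bilinear form (C.2), with upper limit $\Xi$. By (E.6), the class-specific means of $\cos\xi\eta$ and $(1+\xi)\sin(\xi\eta)/\xi$ have $L^2$ errors at most $(1+\xi)^2n^{-1/2+o(1)}$. The bilinear remainder is therefore
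$$O_p(\Xi^4n^{-1+o(1)})=o_p(n^{-1/2}).$$
The errors in $\hat\phi$ and $\hat\phi'$ are $O_p(\Xi^3n^{-1/2+o(1)})(1+|\eta|)$. The denominator in (1) is a smooth function of one mean, so (E.8) follows.

Finally, $n^{-1}\sum_{i\ne l}K_{il}^2\prec1$, so the second part of (E.8) allows $\hat\phi$ to replace $f$ in the variance. Combining (E.7) and (E.8) proves the theorem. ∎
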